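\documentclass[10pt,a4paper]{article}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rmax}{\rho_{\max}}

\title{A short proof of the lower bound for detecting a planted
community in an inhomogeneous random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing whether the edge probabilities of an inhomogeneous
random graph have been multiplied by a common factor inside a small,
unknown set of vertices. Bogerd, Castro, van der Hofstad and Verzelen
proved a sharp information theoretic lower bound for this problem by a
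truncated second moment argument. We give a short proof of their theorem,
in full generality, that uses no truncation. We condition on the edges
inside the community, split the likelihood ratio according to the overlap
with the community, and bound each piece by a moment of order $1+t$, where
$t$ depends on the size of the overlap. This gives an explicit bound on
the risk for graphs of every size, from which the theorem follows by
substitution.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A network may contain a group of vertices that are unusually well
connected to each other, and one would like to know how pronounced such a
group must be before it can be told apart from chance. Arias-Castro and
Verzelen \cite{AV} found the threshold when the background is an
Erd\H{o}s--R\'enyi random graph that is not too sparse. Bogerd, Castro,
van der Hofstad and Verzelen \cite{BCHV} allowed every edge to have its
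own probability. They showed that the threshold is then set by the most
informative subgraph of the community, and that a scan test attains it.

The hard part of this result is the lower bound \cite[Theorem~1]{BCHV},
which says that no test works below the threshold. Near the threshold, the
second moment of the likelihood ratio is dominated by rare graphs. The
standard remedy, which goes back to Ingster \cite{Ingster} and to Butucea
and Ingster \cite{BI}, is to remove those graphs by truncation. In
\cite{BCHV} this calls for a class of problematic subgraphs, an implicitly
defined cutoff for each of them, separate estimates of two truncated
moments, and four technical lemmas. The extension to hypergraphs by Yuan
and Shang \cite{YS} follows the same route, and truncation is also used in
recent work on sharp submatrix detection \cite{GM}. Hajek, Wu and Xu
\cite{HWX} give a simple analysis of the homogeneous problem, but it
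locates the threshold only up to a constant factor.

In other areas, moments of order slightly above one are used to get around
a large second moment. For branching processes, Hardy and Harris
\cite{HH} change measure as in Lyons, Pemantle and Peres \cite{LPP},
condition on a distinguished line of descent, and then apply Jensen's
inequality and the subadditivity of $x\mapsto x^t$. In information theory,
Hayashi \cite{Hayashi} uses R\'enyi entropies of order $1+t$ in place of
smoothing. We borrow this idea, with the community in the role of the line
of descent. Splitting by the overlap under the planted law is also
familiar, for instance from the proof of the spread lemma by Mossel,
Niles-Weed, Sun and Zadik \cite{MNSZ}.

In this paper, we use these ideas to prove \cite[Theorem~1]{BCHV} from
elementary inequalities. A single exponent $t$ is not enough for our
argument, because small and large overlaps make conflicting demands on it.
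We therefore apply Jensen's inequality to $x/(1+x)$, which lies below
$x^t$ for all $t\in(0,1]$ at once, and choose the exponent only after
splitting by the overlap. No result of \cite{BCHV} is used.

\section{Model and results}
\label{sec:results}

We use the model of \cite{BCHV}. We observe a simple graph on a set $V$ of
$n$ vertices, whose edge indicators $(A_{ij})_{i<j}$ are independent. The
edge probabilities $p_{ij}$, the community size $r$, and a scaling
$\rho_C\ge1$ for each $C\subseteq V$ of size $r$ are known, and
$\rho_Cp_{ij}\le1$ for $i,j\in C$. The two hypotheses are:
\begin{itemize}
\item[$H_0$:] $A_{ij}\sim\mathrm{Bern}(p_{ij})$ for all $i<j$. This law is
denoted by $\P_0$.
\item[$H_1$:] For some unknown $C\subseteq V$ of size $r$, we have
$A_{ij}\sim\mathrm{Bern}(\rho_Cp_{ij})$ when $i,j\in C$, and
$A_{ij}\sim\mathrm{Bern}(p_{ij})$ for all other pairs. This law is denoted
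by $\P_C$.
\end{itemize}
A test $\psi_n$ maps graphs to $\{0,1\}$, and its risk is
\[
R_n(\psi_n)\coloneqq\P_0(\psi_n=1)+\max_C\P_C(\psi_n=0).
\]
A sequence of tests is \emph{asymptotically powerful} if its risk tends to
$0$. We say that \emph{all tests are asymptotically powerless} if
$\inf_{\psi_n}R_n(\psi_n)\to1$, so that no test improves on a constant
one.

\paragraph{Notation.}
Limits are taken as $n\to\infty$, and $p_{ij}$, $r$, $\rho_C$ may depend
on $n$. The letters $C$ and $C'$ always stand for subsets of $V$ of size
$r$. For $D\subseteq V$, let $e(D)\coloneqq\sum_{i<j\in D}A_{ij}$, and for
$|D|\ge2$ let $\overline p_D\coloneqq\E_0[e(D)]/\binom{|D|}{2}$. We write
$a\wedge b=\min\{a,b\}$, $[a]_+=\max\{a,0\}$ and
$\|X\|_s=\E_0[|X|^s]^{1/s}$. Finally,
\[
h(x)\coloneqq(1+x)\log(1+x)-x.
\]
The function $x\mapsto h(x-1)$ and its derivative $\log x$ vanish at
$x=1$, and its second derivative is $1/x$.

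\subsection{Information theoretic lower bound}

We keep the assumptions of \cite{BCHV} and their numbering. The first
allows communities of polynomial size but limits the inhomogeneity.

\renewcommand{\theassumption}{1.1}
\begin{assumption}
\label{ass:large}
There are $\delta\in(0,1/2)$ and $0<\gamma_n=o(1)$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $r=O(n^{1/2-\delta})$;
\item $|D|\,\overline p_D\le\delta\,r\,\overline p_C$ for all $C$ and all
$D\subseteq C$ with $2\le|D|<r/(n/r)^{\gamma_n}$;
\item $\max_C1/\overline p_C=o\bigl(r/\log(n/r)\bigr)$.
\end{enumerate}
\end{assumption}

The second is an alternative for smaller communities.

\renewcommand{\theassumption}{1.2}
\begin{assumption}
\label{ass:small}
We have $r=n^{o(1)}$ and
$\max_C\log(1/\overline p_C)=o\bigl(\log(n/r)/\log r\bigr)$.
\end{assumption}

The last one keeps the edge probabilities small.

\renewcommand{\theassumption}{2}
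\begin{assumption}
\label{ass:sparse}
We have $\max_C\max_{i<j\in C}\rho_C^2\,p_{ij}\to0$.
\end{assumption}

Our aim is a new proof of the following result.

\begin{theorem}[{\cite[Theorem~1]{BCHV}}]
\label{thm:lower}
Fix $\epsilon\in(0,1)$, and let Assumption~\ref{ass:sparse} hold together
with one of Assumptions~\ref{ass:large} and~\ref{ass:small}. If
\begin{equation}
\label{eq:condition}
\max_{\emptyset\ne D\subseteq C}
\frac{\E_0[e(D)]\,h(\rho_C-1)}{|D|\log(n/|D|)}\le1-\epsilon
\qquad\text{for every }C,
\end{equation}
then all tests are asymptotically powerless.
\end{theorem}

We derive it from a bound that holds for each fixed $n$. Let
\[
\rmax\coloneqq\max_C\rho_C,\qquad
q\coloneqq\max_C\max_{i<j\in C}\rho_Cp_{ij},\qquad
\kappa_k\coloneqq\max_C\max_{D\subseteq C,\,|D|=k}
\frac{\E_0[e(D)]\,h(\rho_C-1)}{k}.
\]
For $2\le k\le r$ and $0<t\le1$, define
\begin{equation}
\label{eq:b}
c(t)\coloneqq\frac{t(1+t)\rmax^t}{1-q},\qquad
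b_k(t)\coloneqq1+\log\frac rk-t\log\frac nr+c(t)\,\kappa_k.
\end{equation}

\begin{proposition}
\label{prop:finite}
Suppose that $r\ge2$ and $q<1$. For any $t_2,\dots,t_r\in(0,1]$ and any
test $\psi_n$,
\[
R_n(\psi_n)\ge1-\biggl(2\sum_{k=2}^r\e^{k\,b_k(t_k)}\biggr)^{1/2}.
\]
In particular, all tests are asymptotically powerless if
$\max_kb_k(t_k)\to-\infty$.
\end{proposition}

Here $k$ is the size of the overlap between the true community and a
candidate. In $b_k(t)$, the term $1+\log(r/k)$ counts the possible
overlaps, the next term reflects how few candidates have a given overlap,
and the last measures the signal inside it.

\subsection{Scan test for known edge probabilities}

To show that the constant in Theorem~\ref{thm:lower} is the right one, we
also include the matching upper bound. Fix $\epsilon>0$. The scan test of
\cite{BCHV} rejects $H_0$ if some $D\subseteq V$ with $|D|\le r$ and
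$\E_0[e(D)]>0$ satisfies
\begin{equation}
\label{eq:scan}
\E_0[e(D)]\,h\Bigl(\Bigl[\frac{e(D)}{\E_0[e(D)]}-1\Bigr]_+\Bigr)
\ge\Bigl(1+\frac\epsilon2\Bigr)|D|\log\frac n{|D|}.
\end{equation}
Let $D^\star(C)$ be a set that attains the maximum in
\eqref{eq:condition}.

\begin{theorem}[{\cite[Theorem~2]{BCHV}}]
\label{thm:upper}
Let $r=o(n)$ and $\min_C\E_C[e(D^\star(C))]\to\infty$. If the maximum in
\eqref{eq:condition} is at least $1+\epsilon$ for every $C$, then the scan
test is asymptotically powerful.
\end{theorem}

\section{Example}
\label{sec:example}

The Erd\H{o}s--R\'enyi random graph already shows why the exponent in
Proposition~\ref{prop:finite} should depend on $k$. Let
$r=\lfloor n^a\rfloor$ with $0<a<1/2$, and let $p_{ij}=p\to0$ with
$rp/\log n\to\infty$. Take $\rho_C=\rho$ such that \eqref{eq:condition} is
an equality. Then $\rho\to1$ and
$\kappa_k=\frac{k-1}{r-1}(1-\epsilon)\log(n/r)$, so for fixed $t$,
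\[
\frac{b_2(t)}{\log n}\to a-(1-a)t,\qquad
\frac{b_r(t)}{\log n}\to(1-a)\,t\,\bigl((1-\epsilon)t-\epsilon\bigr).
\]
The second limit is negative only for $t<\epsilon/(1-\epsilon)$. Thus
$t=1$, which corresponds to the plain second moment, needs $\epsilon>1/2$
and misses the threshold by a factor of two. The first limit is negative
only for $t>a/(1-a)$. When $\epsilon<a$, no exponent meets both
requirements. In the proof of Theorem~\ref{thm:lower} we resolve this by
taking $t=1$ for small overlaps and a small $t$ for large ones.

\section{Discussion}
\label{sec:discussion}

We comment briefly on what else the proof gives, and on its scope.

\paragraph{Weakening Assumption~\ref{ass:sparse}.}
This assumption enters only through its consequence $q\to0$. Hence
Theorem~\ref{thm:lower} remains true when $\rho_C^2p_{ij}$ is replaced by
$\rho_Cp_{ij}$ in Assumption~\ref{ass:sparse}.

\paragraph{Rate of convergence.}
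Under Assumption~\ref{ass:large}, inserting \eqref{eq:large} and
\eqref{eq:small} below into Proposition~\ref{prop:finite} shows that every
test has risk at least $1-O(n^{-\beta})$, for each fixed
$\beta<(\epsilon^2/8)\wedge(2\delta\epsilon)$.

\paragraph{Other models.}
In the proof of Proposition~\ref{prop:finite}, the Bernoulli distribution
matters only in Lemma~\ref{lem:moment}. The other steps use independence
and the fact that a uniformly chosen community contains a given $k$-set
with probability at most $(r/n)^k$. They apply equally to weighted graphs
and to hypergraphs.

\paragraph{Unknown edge probabilities.}
The lower bound holds all the more when the $p_{ij}$ are unknown. For
unknown rank-1 probabilities, \cite[Theorem~3]{BCHV} gives an adaptive
version of the scan test. We do not revisit that result.

\section{Proofs}
\label{sec:proofs}

We first dispose of Theorem~\ref{thm:upper}. The proof of
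Theorem~\ref{thm:lower} is independent of it and takes up
Sections~\ref{sec:finite}--\ref{sec:auxiliary}.

\subsection{Proof of Theorem~\ref{thm:upper}: The scan test is powerful}

We follow the argument of \cite{BCHV}, with one inequality in place of its
three cases for $\rho_C$.

\paragraph{Type-I error.}
By Bennett's inequality \cite[Theorem~2.9]{BLM}, a sum $X$ of independent
Bernoulli variables with mean $\mu>0$ satisfies
$\P(X\ge(1+x)\mu)\le\e^{-\mu h(x)}$ for $x\ge0$. So a given $k$-set
satisfies \eqref{eq:scan} with $\P_0$-probability at most
$(k/n)^{(1+\epsilon/2)k}$. As $\binom nk\le(\e n/k)^k$, the type-I error
is at most $\sum_{k=1}^r\bigl(\e(r/n)^{\epsilon/2}\bigr)^k\to0$.

\paragraph{Type-II error.}
Fix $C$, and put $D=D^\star(C)$, $\mu=\E_0[e(D)]$, $m=\rho_C\mu$ and
$I=\mu h(\rho_C-1)$. By hypothesis $I\ge(1+\epsilon)|D|\log(n/|D|)$, and
both $m$ and $I$ tend to infinity uniformly in $C$. The left side of
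\eqref{eq:scan} is convex in $e(D)$, so it is at least its tangent at $m$,
which is $I+(e(D)-m)\log\rho_C$. Hence the test can accept $H_0$ only if
$(m-e(D))\log\rho_C>\eta I$, where $\eta=\epsilon/(2+2\epsilon)$.

Now $m\log\rho_C=I+(m-\mu)$, and $h(\rho_C-1)\ge(\rho_C-1)^2/(2\rho_C)$
gives $(m-\mu)^2\le2mI$. Under $\P_C$, the count $e(D)$ has mean $m$ and
variance at most $m$. By Chebyshev's inequality, the type-II error is at
most
\[
\frac{m\log^2\rho_C}{\eta^2I^2}
=\frac{(I+m-\mu)^2}{\eta^2mI^2}
\le\frac1{\eta^2}\Bigl(\frac2m+\frac4I\Bigr),
\]
which tends to $0$ uniformly in $C$.\qed

\subsection{Proof of Proposition~\ref{prop:finite}: Risk bound for fixed
graph size}
\label{sec:finite}

For $D\subseteq C$, the likelihood ratio of $\P_C$ to $\P_0$ for the edges
inside $D$ is
\[
L_{C,D}\coloneqq\prod_{i<j\in D}\rho_C^{A_{ij}}
\Bigl(\frac{1-\rho_Cp_{ij}}{1-p_{ij}}\Bigr)^{1-A_{ij}}.
\]
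Under $\P_0$ its factors are independent with mean one, and $L_{C,D}=1$
when $|D|\le1$. Let $L\coloneqq\binom nr^{-1}\sum_CL_{C,C}$, so that
$\E_0[L]=1$. We need one estimate on these quantities, whose proof is a
short calculation given in Section~\ref{sec:auxiliary}.

\begin{lemma}
\label{lem:moment}
If $q<1$, $0<t\le1$ and $D\subseteq C$ has size $k\ge2$, then
$\E_0[L_{C,D}^{1+t}]\le\e^{k\,c(t)\kappa_k}$.
\end{lemma}

\paragraph{Reduction to a concave function.}
Let $\phi(x)\coloneqq x/(1+x)$ for $x\ge0$. This function is increasing
and concave with $\phi(0)=0$, and is therefore subadditive. Moreover,
$\phi(x)\le1\wedge x\le x^t$ for every $t\in(0,1]$.

Replacing the maximum over $C$ in the risk by an average gives
\[
R_n(\psi_n)\ge\E_0[\psi_n+(1-\psi_n)L]\ge\E_0[1\wedge L]
=1-\tfrac12\E_0|L-1|.
\]
By the Cauchy--Schwarz inequality and the identity
$(x-1)^2/(x+1)=4x\phi(x)-3x+1$,
\[
\bigl(\E_0|L-1|\bigr)^2
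\le\E_0[L+1]\;\E_0\Bigl[\frac{(L-1)^2}{L+1}\Bigr]
=8\Bigl(\E_0[L\phi(L)]-\frac12\Bigr).
\]
This is the classical comparison between total variation and Le Cam's
divergence \cite{LeCam}. Since $\E_0[L\phi(L)]$ is the average of
$\E_C[\phi(L)]$ over $C$, it suffices to show that, for every $C$,
\begin{equation}
\label{eq:goal}
\E_C[\phi(L)]\le\frac12+\sum_{k=2}^r\e^{k\,b_k(t_k)}.
\end{equation}

\paragraph{Conditioning on the community.}
Fix $C$, and let $\mathcal F$ be the $\sigma$-field generated by
$(A_{ij})_{i<j\in C}$. Under $\P_C$, the remaining edge indicators are
independent of $\mathcal F$ and have their null distribution. Their
factors in $L_{C',C'}$ therefore average to one, which means that
$\E_C[L_{C',C'}\mid\mathcal F]=L_{C',C'\cap C}$. Grouping the sets $C'$ by
their overlap with $C$, we get
\[
\E_C[L\mid\mathcal F]=\sum_{D\subseteq C}W_D,
\qquad\text{where}\quad
W_D\coloneqq\binom nr^{-1}\sum_{C':\,C'\cap C=D}L_{C',D}.
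\]
The terms with $|D|\le1$ add up to at most $1$, because $L_{C',D}=1$ for
these $D$. The conditional Jensen inequality and the properties of $\phi$
now give
\begin{equation}
\label{eq:split}
\E_C[\phi(L)]
\le\E_C\biggl[\phi\Bigl(1+\sum_{D\subseteq C,\,|D|\ge2}W_D\Bigr)\biggr]
\le\frac12+\sum_{k=2}^r\;\sum_{D\subseteq C,\,|D|=k}
\E_C\bigl[W_D^{t_k}\bigr].
\end{equation}

\paragraph{Contribution of one overlap.}
Let $D\subseteq C$ have size $k\ge2$, and write $t=t_k$ and
$M=\e^{k\,c(t)\kappa_k}$. Lemma~\ref{lem:moment} gives
$\|L_{C',D}\|_{1+t}\le M^{1/(1+t)}$ for every $C'\supseteq D$, including
$C'=C$. The fraction of sets $C'$ that contain $D$ is
$\prod_{i=0}^{k-1}\frac{r-i}{n-i}\le(r/n)^k$. So, by the triangle
inequality,
\[
\|W_D\|_{1+t}\le(r/n)^kM^{1/(1+t)}.
\]
Since $W_D$ depends only on the edges inside $D$, a change of measure and
H\"older's inequality yield
\[
\E_C[W_D^t]=\E_0[L_{C,D}W_D^t]
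\le\|L_{C,D}\|_{1+t}\,\|W_D\|_{1+t}^t
\le(r/n)^{kt}M.
\]
There are $\binom rk\le(\e r/k)^k$ choices of $D$, and
$(\e r/k)^k(r/n)^{kt}M=\e^{k\,b_k(t)}$ by \eqref{eq:b}. Thus
\eqref{eq:split} implies \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}: All tests are powerless}
\label{sec:lower}

We may assume that $r\ge2$, since otherwise $\P_C=\P_0$. We have $q\to0$
by Assumption~\ref{ass:sparse}. By Proposition~\ref{prop:finite}, it
remains to choose exponents with $\max_kb_k(t_k)\to-\infty$. Throughout,
$n$ is large, so that $\log(n/r)\ge\frac12\log n$ under either of
Assumptions~\ref{ass:large} and~\ref{ass:small}. Set
\[
\tau\coloneqq\frac{\epsilon}{2(1+\log\rmax)}\in(0,1).
\]
Then $(1+\tau)\rmax^\tau\le\e^{\epsilon/2}\le(1-\epsilon/2)^{-1}$. Also
$(1-\epsilon)/(1-q)\le(1-\epsilon/2)^2$, because $q\to0$. Together these
give $(1-\epsilon)c(\tau)\le(1-\epsilon/2)\tau$. Condition
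\eqref{eq:condition} says that
$\kappa_k\le(1-\epsilon)\bigl(\log(n/r)+\log(r/k)\bigr)$, and therefore
\begin{equation}
\label{eq:tau}
b_k(\tau)\le1+2\log\frac rk-\frac{\epsilon\tau}2\log\frac nr
\qquad\text{for }2\le k\le r.
\end{equation}

\paragraph{\normalfont\emph{Case 1} (Assumption~\ref{ass:large} holds):}
Taking $D=C$ in \eqref{eq:condition} and using (iii), we find that
\[
h(\rho_C-1)\le\frac{2\log(n/r)}{(r-1)\,\overline p_C}=o(1)
\]
uniformly in $C$. Hence $\rmax\to1$, so $\tau\to\epsilon/2$ and
$c(1)\to2$.

For $k\ge r/(n/r)^{\gamma_n}$, take $t_k=\tau$. Here
$\log(r/k)\le\gamma_n\log(n/r)$, so \eqref{eq:tau} gives
\begin{equation}
\label{eq:large}
b_k(\tau)\le-\bigl(\epsilon^2/4-o(1)\bigr)\log(n/r).
\end{equation}

For $2\le k<r/(n/r)^{\gamma_n}$, take $t_k=1$. By (ii) and
$\frac{k-1}k\le\frac{r-1}r$, every $D\subseteq C$ of size $k$ satisfies
\[
\frac{\E_0[e(D)]}k=\frac{(k-1)\,\overline p_D}2
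\le\delta\,\frac{(r-1)\,\overline p_C}2=\delta\,\frac{\E_0[e(C)]}r.
\]
Thus $\kappa_k\le\delta\kappa_r\le\delta(1-\epsilon)\log n$. Since
$\log(r^2/n)\le-2\delta\log n+O(1)$ by (i),
\begin{equation}
\label{eq:small}
b_k(1)\le1+\log\frac{r^2}n+c(1)\,\delta(1-\epsilon)\log n
\le-\bigl(2\delta\epsilon-o(1)\bigr)\log n.
\end{equation}
The right sides of \eqref{eq:large} and \eqref{eq:small} do not depend on
$k$, and both tend to $-\infty$.

\paragraph{\normalfont\emph{Case 2} (Assumption~\ref{ass:small} holds):}
Take $t_k=\tau$ for all $k$. Since $\rho_C\le1/\overline p_C$, the two
conditions of the assumption give $(1+\log\rmax)\log r=o(\log(n/r))$. In
other words, $\tau\log(n/r)/\log r\to\infty$. As $\log r\ge\log2$, it
follows from \eqref{eq:tau} that
\[
\max_kb_k(\tau)\le1+2\log r-\frac{\epsilon\tau}2\log\frac nr\to-\infty.
\]
This proves Theorem~\ref{thm:lower}.\qed

\subsection{Proof of the auxiliary result}
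\label{sec:auxiliary}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Fix a pair $i<j$ in $D$ and write $p=p_{ij}$. This pair contributes the
factor $g(\rho_C)$ to $\E_0[L_{C,D}^{1+t}]$, where
\[
g(x)\coloneqq p\,x^{1+t}+(1-p)\Bigl(\frac{1-xp}{1-p}\Bigr)^{1+t}.
\]
We have $g(1)=1$ and $g'(1)=0$. For $1\le x\le\rho_C$,
\[
g''(x)=t(1+t)\,p\,\biggl(\frac{x^t}x
+\frac p{1-xp}\Bigl(\frac{1-xp}{1-p}\Bigr)^t\biggr)
\le\frac{t(1+t)\,\rmax^t\,p}{x(1-xp)}
\le\frac{c(t)\,p}x,
\]
because both $t$-th powers are at most $\rmax^t$, and $xp\le q$.
Integrating twice from $1$ gives
\[
g(\rho_C)\le1+c(t)\,p\,h(\rho_C-1)\le\exp\bigl(c(t)\,p\,h(\rho_C-1)\bigr).
\]
Taking the product over all pairs in $D$, we obtain
\[
\E_0[L_{C,D}^{1+t}]\le\exp\bigl(c(t)\,\E_0[e(D)]\,h(\rho_C-1)\bigr)
\le\e^{k\,c(t)\kappa_k}.\qedhere
\]
\end{proof}

\end{document}
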